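# Staircase of soliton crystals in an emergent Rice-Mele lattice: Exact solution of the mixed phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** An attractive Fermi mixture in a resonantly shaken optical lattice reduces to composites and to excess fermions whose tunneling depends on where the composites sit. Exact diagonalization on up to 18 sites revealed a mixed region between the density wave and the clustered phase, but left its nature open. We solve this problem in the thermodynamic limit. For equal inter-band tunnelings, with the $s$-band processes switched off, the mixed region is an infinite staircase of crystals. Each of the periods $4,8,12,\dots$ occupies exactly one interval, and both ends of the staircase are given by elementary equations. Each crystal remains gapped and long-range ordered under weak composite tunneling, $s$-band tunneling, dimerization and detuning. For arbitrary dimerization we prove that a mixed region exists, and we give an explicit condition for the clustering of mobile composites.

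## I. Introduction

Cold atoms in optical superlattices give direct access to topological chains such as the Rice-Mele model [1,2], but a lattice made of light is rigid and carries no solitons. Przysiężna, Dutta and Zakrzewski [3] proposed letting the atoms build the lattice. In an imbalanced attractive mixture the minority fermions bind into composites, and resonant shaking makes the motion of the excess fermions depend on the composite pattern. Simulated annealing with immobile composites gave two phases, an alternating density wave (DW) and a clustered phase (CL).

Biedroń, Dutta and Zakrzewski [4] restored the motion of the composites and diagonalized rings of up to 18 sites. They found a third, mixed region between the two. An extrapolation in the system size indicated that it survives, and slowly decaying correlations suggested quasi-long-range order. Its structure in a large system remained unknown.

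The model is a Falicov-Kimball chain with correlated hopping. For ordinary hopping, alternating order [5], periodic order at strong coupling [6] and segregation [7,8] are theorems. For correlated hopping there are strong-coupling expansions [9] and numerical studies. The closest of these is by Farkašovský [10], who found the pattern $1100$ between the alternating and segregated ones. Staircases driven by the particle density have been seen numerically in other dynamical lattices [11].

Here we compare all configurations analytically, at fixed half filling. We adapt block reflection positivity [12], a relative of the method of Ref. [13] for the Peierls problem, in the form of a transfer-matrix inequality. We then prove that the repulsion between kinks is convex, which is the classical mechanism for an infinite sequence of phases [14]. Mobile composites are treated with the spectral flow, following Refs. [15–18]. All numbers below are evaluations of closed formulas.

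## II. The system

Let $\sigma_i=c_i^\dagger c_i\in\{0,1\}$ count the hard-core composites. Each site offers one orbital $f_i$ to the excess fermions: the $p$ orbital if $\sigma_i=1$ and the $s$ orbital otherwise. The effective Hamiltonian of Ref. [4] then reads

$$
H=\sum_i t_{\sigma_i\sigma_{i+1}}(f_i^\dagger f_{i+1}+{\rm h.c.})+g\sum_i(c_i^\dagger c_{i+1}f_{i+1}^\dagger f_i+{\rm h.c.})+\Delta\sum_i\sigma_if_i^\dagger f_i, \tag{1}
$$

with $t_{10}=a$, $t_{01}=-b$, $t_{11}=p$ and $t_{00}=-s$. In the notation of Ref. [4],

$$
a=\tilde T_{01}^-,\quad b=\tilde T_{01}^+,\quad p=2\tilde T_1+\tilde J_1,\quad s=\tilde J_0,\quad g=2\tilde T_0-\tilde J_0 .
$$

Moving the shaking amplitude away from the zero of the Bessel function increases $|p|$. The $s$-band amplitudes $s$ and $g$ are typically much smaller than $|p|$ [3]. Without vertical shaking, $a=b$. The signs of $a,b,p$ play no role below, and we take them positive. We work on a ring of even length $L$ with $L/2$ composites and $L/2$ excess fermions.

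For $g=\Delta=0$ the word $\sigma$ is conserved and the one-particle matrix $h_\sigma$ has a symmetric spectrum. The lowest energy is $-W(\sigma)$, where $W=\frac12{\rm Tr}|h_\sigma|$ obeys the triangle inequality. For an open chain of $n$ sites with bonds $t_j$, Coulson's formula [19] gives

$$
W=\frac1\pi\int_0^\infty\ln\frac{Z(y)}{y^n}\,dy,\qquad Z=\det(y+ih). \tag{2}
$$

The recursion $Z_{j+1}=yZ_j+t_j^2Z_{j-1}$ shows that $W$ is nondecreasing in each $|t_j|$.

A *kink* is a bond $00$ or $11$, and a *block* is a maximal alternating string. A *cluster* is a maximal string of ones. At half filling the two kinds of kinks are equally numerous. For $s=0$ the $00$ kinks therefore cut every word except the DW into independent open chains, which we call *molecules*.

The crystal $\mathcal C_m$ is the periodic repetition of the molecule $(01)^m(10)^m$, whose value of $W$ we denote by $W_m$. It is a lattice of equally spaced kinks with period $4m$, and $\mathcal C_1$ is a crystal of composite pairs. The structure factor

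$$
S(q)=L^{-2}\Big\langle\Big|\sum_j(\sigma_j-\tfrac12)e^{i\pi qj}\Big|^2\Big\rangle
$$

of $\mathcal C_m$ has a peak of height $S_m=[4m\sin(\pi/4m)]^{-2}$ at $q_m=1-1/(2m)$.

## III. Results

### A. Resonant case

We first set $a=b=1$ and $s=g=\Delta=0$. Define the two thresholds by

$$
\Big(p_\infty+\frac1{p_\infty}\Big)\arctan p_\infty=\pi-1,\qquad p_0=\frac{2\pi}{\sqrt{16-\pi^2}}, \tag{3}
$$

so that $p_\infty\approx1.510$ and $p_0\approx2.538$.

**Theorem 1.** For each $m\ge1$ the equation $W_m/m=W_{m+1}/(m+1)$ has exactly one root $p_m\ge p_\infty$. These roots satisfy $\sqrt3>p_1>p_2>\cdots$ and $p_m\to p_\infty$. Moreover:

(a) For $p<p_\infty$ and large $L$, the DW is the only ground-state pattern.

(b) For $p_m<p<p_{m-1}$ there is $\gamma>0$ such that every word with a kink obeys

$$
W(\sigma)\le \frac{L}{4m}W_m-\gamma B(\sigma), \tag{4}
$$

where $B$ counts the sites in blocks of length other than $2m$. For large $L$ divisible by $4m$, the ground states are exactly the $4m$ translates of $\mathcal C_m$.

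(c) For $p>p_0$ the number of clusters in a ground state stays bounded as $L\to\infty$.

We prove (a) and (b) in four steps. Part (c) is a special case of Theorem 4 below.

**Step 1: the block inequality.** Put

$$
T=\begin{pmatrix}y&1\\1&0\end{pmatrix},\qquad \Lambda(t)=\begin{pmatrix}1&0\\0&t\end{pmatrix}.
$$

The recursion for $Z$ gives

$$
Z=\|\Lambda(0)\,T\Lambda(t_1)^2T\cdots\Lambda(t_{n-1})^2T\,\Lambda(0)\|.
$$

At each kink we assign one factor $\Lambda$ to each neighboring block. Since the operator norm is submultiplicative,

$$
W(\sigma)\le\sum_{\rm blocks}w,\qquad w=\frac1\pi\int_0^\infty\ln\frac{\|\Lambda(t)T^n\Lambda(t')\|}{y^n}\,dy. \tag{5}
$$

Here $n$ is the length of the block, and $t,t'\in\{0,p\}$ are its two end kinks.

Write $y=2\sinh\tau$. The eigenvalues of $T$ are $e^\tau$ and $-e^{-\tau}$, and the leading unit eigenvector is $v\propto(1,e^{-\tau})$. Integration by parts gives $\pi^{-1}\int\ln(e^\tau/y)\,dy=2/\pi$ and

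$$
k(t):=\frac1\pi\int_0^\infty\ln|\Lambda(t)v|^2dy=\frac2\pi\Big(t+\frac1t\Big)\arctan t-1,
$$

with $k(0)=2/\pi-1$. Set $\kappa=[k(p)+k(0)]/2$. It increases with $p$, vanishes at $p_\infty$, and is negative at $p=3/2$.

There are three kinds of blocks.

*Odd length, with ones at both ends.* The matrix $\Lambda(p)T^n\Lambda(p)$ is symmetric with nonnegative entries, so its norm is its largest eigenvalue. Since $T^n\le e^{n\tau}vv^{\sf T}$,

$$
w_n^+\le\frac{2n}\pi+k(p),\qquad w_1^+=\frac{2p}\pi. \tag{6}
$$

The second formula follows from the eigenvalue $(y+\sqrt{y^2+4p^2})/2$ at $n=1$.

*Odd length, with zeros at both ends.* This is a uniform open chain. Using $\cot x\le1/x-x/3$,

$$
w_n^-=\cot\frac{\pi}{2n+2}-1\le\frac{2n}\pi+k(0)-\frac{\pi}{6(n+1)}. \tag{7}
$$

*Even length $n=2m$.* The squared norm equals $Z$ for the molecule $(01)^m(10)^m$, so $w=W_m/2$. Explicitly,

$$
Z=\frac{\cosh^2(n+1)\tau+p^2\sinh^2n\tau}{\cosh^2\tau}=e^{2n\tau}\,|\Lambda(p)v|^2\,|\Lambda(0)v|^2\,\lambda,
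$$

where $\lambda=1-2\theta z+z^2$, $z=e^{-\xi}$, and

$$
\xi=2n\tau+\frac12\ln\frac{p^2+e^{2\tau}}{p^2+e^{-2\tau}},\qquad \theta=\frac{p^2-1}{R},\qquad R^2=(p^2+1)^2+4p^2\sinh^2\tau .
$$

Therefore

$$
\frac{W_m}2=\frac{2n}\pi+\kappa+I_n,\qquad I_n=\frac1\pi\int_0^\infty\ln\lambda\,\cosh\tau\,d\tau. \tag{8}
$$

The quantity $-I_n$ is the interaction energy per kink of the crystal. Let $\rho=(p^2-1)/(p^2+1)$ and $\nu=2n+1$. Since $d\xi/d\tau=\nu-(p^4-1)/R^2$, for $p>1$ we have

$$
\nu-\rho\le\frac{d\xi}{d\tau}\le\nu,\qquad\frac\rho{\cosh\tau}\le\theta\le\rho. \tag{9}
$$

**Step 2: kinks repel convexly.** We claim that for $3/2\le p\le\sqrt3$ the function $I_n$ is strictly concave and increasing in the real variable $n\ge2$, and that

$$
-\frac{\pi}{24(n+1)}<I_n<0. \tag{10}
$$

Differentiating (8) twice with respect to $n$ gives

$$
I_n''=\frac4\pi\int_0^\infty\frac{\tau^2Y}{\lambda^2}\,d\tau,\qquad Y=2z\,[2z-\theta(1+z^2)]\cosh\tau .
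$$

Here $5/13\le\rho\le1/2$ and $\nu\ge5$. By (9), $\tau\le2\xi/9$ and $\nu^3\tau^2d\tau=\omega\,\xi^2d\xi$ with $1\le\omega\le(1-\rho/5)^{-3}$.

We always have $\lambda\ge1-\rho^2$. If $Y<0$, then $z<\theta$ and hence $\lambda<1$. With $Y_+=\max(Y,0)$, it follows that

$$
\frac{\omega Y}{\lambda^2}\le Y+(M-1)Y_+,\qquad M=(1-\rho^2)^{-2}(1-\rho/5)^{-3}.
$$

The function $M(\rho)$ is convex, with $M(0)=1$ and $M(1/2)<5/2$. Thus $M-1\le3\rho$.

Put $\beta=\cosh(2\xi/9)$. Then (9) and the arithmetic-geometric mean inequality give

$$
Y\le4\beta z^2-2\rho(z+z^3),\qquad Y_+\le2\beta^2z^3/\rho .
$$

All remaining integrals have the form $\int_0^\infty\xi^2e^{-j\xi}d\xi=2/j^3$. We obtain

$$
\begin{aligned}
\frac{\pi\nu^3}4I_n''&\le4\Big[\Big(\frac9{16}\Big)^3+\Big(\frac9{20}\Big)^3\Big]-\frac{112}{27}\rho+3\Big[\frac2{27}+\Big(\frac9{23}\Big)^3+\Big(\frac9{31}\Big)^3\Big]\\
&<1.077-1.595+0.476<0 .
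\end{aligned}
$$

This proves strict concavity. Since $I_n\to0$ by dominated convergence, $I_n$ is increasing and negative.

For the lower bound we use $\lambda\ge1-z+z^2\ge e^{-z}$ and $d\tau\le d\xi/(2n+\frac12)$:

$$
-I_n\le\frac{\int_0^\infty[-\ln(1-z+z^2)+z(\beta-1)]\,d\xi}{\pi(2n+\frac12)}=\frac{\pi^2/18+4/77}{\pi(2n+\frac12)} .
$$

For $n\ge2$ this is smaller than $\pi/[24(n+1)]$, which proves (10).

**Step 3: the order of the crystals.** Let $p\ge3/2$ and $n=2m$. From (2),

$$
\chi_m:=\frac{dW_m}{dp}=\frac{2p}\pi\int_0^\infty\frac{dy}{p^2+r^2},\qquad r=\cosh\tau\coth n\tau+\sinh\tau .
$$

The same integral with $r=e^\tau$ equals $k'(p)$. Now $r$ decreases with $n$, and $e^\tau\le r\le e^\tau\coth n\tau$. Also $2p\cosh\tau\le p^2+e^{2\tau}$. Hence

$$
\chi_1\le\chi_m\le k'(p)\le\chi_m+\frac2\pi\int_0^\infty\frac{d\tau}{\cosh^2n\tau}=\chi_m+\frac1{\pi m}. \tag{11}
$$

Because $W_1=\sqrt{p^2+4}$, we have $\chi_1\ge3/5$.

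The energy gain per site of $\mathcal C_m$ over the DW is

$$
G_m=\frac{W_m}{4m}-\frac2\pi=\frac{\kappa+I_{2m}}{2m}.
$$

The sign of $G_m-G_{m+1}$ is that of $d_m=(m+1)W_m-mW_{m+1}$. This quantity has four properties.

1. It increases strictly with $p$, since $d_m'\ge3/5-1/\pi>0$ by (11).
2. For $p\le\sqrt3$ it increases strictly with $m$, since $d_{m+1}-d_m=(m+1)(2W_{m+1}-W_m-W_{m+2})>0$ by Step 2.
3. It is negative at $p_\infty$, where $G_m=I_{2m}/2m$ increases with $m$.
4. It is positive at $p=\sqrt3$. Indeed, there $G_1=\sqrt7/4-2/\pi>0.0248$ and $G_2<\kappa/4<0.0221$, so $d_1>0$, and property 2 applies.

Thus $d_m$ has a unique zero $p_m\in(p_\infty,\sqrt3)$, and $p_{m+1}<p_m$. For any $p>p_\infty$, the gain $G_m$ is positive for large $m$ and tends to zero. Some $d_m$ is then positive, so $p_m\to p_\infty$.

For $p_m<p<p_{m-1}$, the maximum $G=\max_jG_j$ is therefore positive and is attained only at $j=m$.

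**Step 4: odd blocks lose.** At half filling the two kinds of odd blocks are equally numerous, so we pair them arbitrarily. For $p_\infty<p<p_0$ we show that every pair has

$$
X=w_n^++w_{n'}^--(n+n')\Big(\frac2\pi+G\Big)<0 .
$$

If $n=n'=1$, then $X\le2p/\pi-W_1/2$, which is negative for $p<p_0$.

Otherwise $n+n'\ge4$, and (6) and (7) give

$$
X\le\bar X=2\kappa-\frac\pi{6(n'+1)}-(n+n')G .
$$

Suppose first that $p\le\sqrt3$. Let $\ell\ge2$ be the largest even integer with $2\ell\le n+n'$. Then $n'+1\le2\ell+2$ and $(n+n')G\ge2(\kappa+I_\ell)$. By (10),

$$
\bar X\le-\frac{\pi}{12(\ell+1)}-2I_\ell<0 .
$$

For $\sqrt3\le p<p_0$ we have $G=G_1$ and $\chi_1\ge\sqrt{3/7}>2/\pi$. There are three cases.

- If $n+n'\ge6$, then $d\bar X/dp\le1/\pi-\chi_1/2<0$ by (11), so $\bar X$ stays negative.
- If $(n,n')=(1,3)$, then $dX/dp=2/\pi-\chi_1<0$, so $X$ stays negative.
- If $(n,n')=(3,1)$, then $X\le k(p)+6/\pi-\sqrt{p^2+4}$. This bound is nondecreasing by (11), and at $p=2.6>p_0$ it is below $3.20-3.28<0$.

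Consequently every pair of odd blocks, and every even block of length other than $2m$, falls strictly short of the value $2/\pi+G$ per site. The shortfall grows linearly with the length, because $G>0$ and $w-2n/\pi$ is bounded above. It is thus at least $\gamma$ per site for some $\gamma>0$, and (5) gives (4).

The crystal $\mathcal C_m$ attains equality in (4), and it is the only word with kinks and $B=0$. The DW has $W=2L/\pi+O(1/L)$, which is smaller by an amount of order $L$. This proves (b).

For $3/2\le p<p_\infty$, Eqs. (5)–(8) and (10) show that a word with kinks has $W\le2L/\pi+\kappa\cdot\#\{\text{blocks}\}$ with $\kappa<0$. It therefore loses to the DW for large $L$. Smaller $p$ follows from the monotonicity of $W$, and (a) is proved. ∎

Diagonalizing the four- and eight-site molecules gives $27p_1^6+120p_1^4-208p_1^2-768=0$, so $p_1\approx1.620$. The pair crystal fills most of the mixed region, and all longer periods lie between $1.510$ and $1.620$. The DW and CL energies cross at $p=2$, where Ref. [3] placed a direct transition. That point lies inside the pair crystal.

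The rings used in Ref. [4] have $L=4l+2$, which is incommensurate with every $\mathcal C_m$. For such lengths (4) shows that the ground state is the crystal with a bounded number of defects. The pattern $00011001100111$ reported there is of this form, being $\mathcal C_1$ with one triple and one extra vacancy. The motion of the peak from $q_1=1/2$ toward $q=1$ also agrees with the succession of structure-factor maxima seen there.

### B. Dimerized case

We now allow any $a,b>0$, keeping $s=g=\Delta=0$. Let $E_n$ be the value of $W$ for the open chain $01^n0$, whose bonds are $(b,p,\dots,p,a)$. Direct diagonalization gives

$$
E_1^2=a^2+b^2,\qquad E_2^2=p^2+(a+b)^2,\qquad E_3^2=E_1^2+2p^2+2\sqrt{p^2E_1^2+a^2b^2}.
$$

The argument of Step 1, applied to the blocks $01,1,\dots,1,10$, yields

$$
E_n\le\bar E+\frac{2p}\pi(n-2)\quad(n\ge2),\qquad \bar E=\frac{\sqrt{p^2+4a^2}+\sqrt{p^2+4b^2}}2. \tag{12}
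$$

The least cost of a cluster, relative to the bulk of the CL, is

$$
\Gamma=\inf_{n\ge1}\Big(\frac{2pn}\pi-E_n\Big)\ge\min\Big(\frac{2p}\pi-E_1,\ \frac{4p}\pi-\bar E\Big). \tag{13}
$$

For $a=b=1$ we have $\bar E=E_2$, so $\Gamma>0$ exactly when $p>p_0$.

**Theorem 2.** Let $p_*=(\sqrt{17}-1)E_1/2$.

(a) For $p>p_*$ the ground-state energy per site tends to $-\frac12\sup_nE_n/n$. The function $\Gamma(p)$ has a unique zero $p_c$, and $p_c>p_*$. For $p_*<p<p_c$ the energy per site lies strictly below those of both the DW and the CL.

(b) If $E_2>2E_1$ and $3E_2>2\bar E+4p/\pi$, then $LE_2/4-W(\sigma)$ is at least a positive constant times the number of sites outside molecules $0110$. For $L$ divisible by 4, the ground states are the translates of $\mathcal C_1$.

A mixed region thus exists for every dimerization. Part (b) covers, for example, $b=a/2$ with $1.66\le p/a\le1.77$.

*Proof.* (a) Every nonzero bond belongs to exactly one cluster. The triangle inequality gives $W(\sigma)\le\sum_{\rm clusters}E_n$. For $n\ge2$ there are enough empty sites to place all composites, up to a bounded remainder, in separate molecules $01^n0$.

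For $p>p_*$ we have $E_3^2\ge E_1^2+2pE_1+2p^2>9E_1^2$. Hence $n=1$ does not give the supremum, which proves the energy formula. It also excludes the DW, whose $W$ is at most $E_1$ per composite.

Equation (12) with $a=b=0$ bounds $W$ of a uniform open chain with unit bonds by $2n/\pi-(4/\pi-1)$; the case $n=1$ is trivial. By the triangle inequality, $\Gamma$ therefore increases with slope at least $4/\pi-1$. It is finite and concave, hence continuous.

At $p=\pi E_1/2>p_*$ we have $E_3>3E_1=6p/\pi$, so $\Gamma<0$ there. Thus $\Gamma$ has a unique zero $p_c>p_*$. Below $p_c$ some $E_n/n$ exceeds the CL value $2p/\pi$.

(b) The hypotheses and (12), together with $\bar E\ge E_2$, give $nE_2/2-E_n\ge\gamma n$ for all $n\ne2$ and some $\gamma>0$.

It remains to penalize clusters that share an empty site. The ratio $\tilde Z=Z/y^n$ is a sum over matchings with bond weights $t^2/y^2$. Joining two chains at a common end site gives

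$$
\tilde Z=\tilde Z_1\tilde Z_2(1-x_1x_2),
$$

where $x_j$ is the probability that this site is matched in chain $j$. The recursion for $Z$ shows that

$$
x_j\ge\frac{\min(a,b)^2}{y^2+2\max(a,b,p)^2}.
$$

By (2), each pattern $101$ in a molecule then costs at least a fixed $\delta>0$. If $J$ is the number of such patterns,

$$
\frac{LE_2}4-W(\sigma)\ge\gamma\sum_{\text{clusters},\,n\ne2}n+\delta J .
$$

For the DW this holds after decreasing $\gamma$ and $\delta$, because all its clusters have $n=1$.

At half filling the number of one-site molecules $0$ equals $\sum_{\rm clusters}(n-2)+J$. Every other molecule different from $0110$ contains a pattern $101$ or a cluster with $n\neq2$. The right-hand side therefore controls all sites outside molecules $0110$. ∎

### C. Detuned case and mobile composites

We now restore all terms of (1). Below, $O(L^{-\infty})$ denotes a quantity that decays faster than every power of $L$.

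**Theorem 3.** Let $H_0$ be the Hamiltonian at a point covered by Theorem 1(b), or by Theorem 2(b) with $m=1$. There are $\varepsilon,\gamma_*,C>0$ with the following property. If each of $a,b,p,s,g,\Delta$ differs from its value in $H_0$ by at most $\eta\le\varepsilon$, then for all large $L$ divisible by $4m$:

(i) The lowest $4m$ levels of $H$ are split by $O(L^{-\infty})$ and are separated from the others by at least $\gamma_*$.

(ii) Every state in their span has $S(q_m)\ge S_m-C\eta$.

(iii) In these states $\langle c_i^\dagger c_j\rangle$ decays faster than any power of the distance, uniformly in $L$.

*Proof.* Call a molecule *regular* if its word is $(01)^m(10)^m$ and its fermions are in their ground state. That state is unique because $Z(0)\ne0$. Let $Q_j$ project onto states in which site $j$ is not in a regular molecule. These local projectors commute with each other and with $H_0$. Their common kernel is spanned by $4m$ products of molecular states $\Omega_\alpha$, with projector $P_0$ and energy $\mathcal E_0$.

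A molecule with a wrong word contains at most two blocks of length $2m$ and at least one other block. Thus (4), or Theorem 2(b), combined with the molecular excitation gap gives

$$
H_0-\mathcal E_0\ge\gamma_0\sum_jQ_j \tag{14}
$$

in the half-filled sector, with $\gamma_0>0$ independent of $L$.

Write $H_u=H_0+uV$, where $V=H-H_0=\sum_jV_j$ and $\|V_j\|\le C\eta$. Suppose that the gap above the lowest $4m$ levels is at least $\gamma_0/2$ for $0\le u\le u_*$, and let $P_u$ project onto those levels.

Choose an even Schwartz function $\varphi$ with unit integral and with Fourier transform supported in $(-\gamma_0/2,\gamma_0/2)$. Let $\Phi$ be the odd function equal to $\int_t^\infty\varphi$ for $t>0$. With $A(t)=e^{itH_u}Ae^{-itH_u}$, define

$$
F_u(A)=\int\varphi(t)A(t)\,dt,\qquad D_u=\int\Phi(t)V(t)\,dt,\qquad \partial_uU_u=iD_uU_u,\quad U_0=1 .
$$

We use two standard properties of this spectral flow [16,17].

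- It transports the low-energy space, $P_u=U_uP_0U_u^\dagger$. This needs the gap only in the invariant sector considered.
- It is quasi-local. Let $A$ have even fermion parity and act on a fixed number of neighboring sites. Then $U_u^\dagger AU_u$ and $U_u^\dagger F_u(A)U_u$ each lie within $\|A\|\phi(r)$ of an even operator supported within distance $r$. Here $\phi$ is nonincreasing, decays faster than any power, and is independent of $L$, $u$ and $\eta$. Also $\|U_u^\dagger AU_u-A\|\le C\eta\|A\|$.

Integration by parts gives $V+i[H_u,D_u]=F_u(V)$. Therefore

$$
U_u^\dagger H_uU_u=H_0+\int_0^u\sum_jU_{u'}^\dagger F_{u'}(V_j)U_{u'}\,du' .
$$

Each summand commutes with $P_0$, by the choice of $\varphi$. Group the summands into cells of $4m$ consecutive bonds. By translation invariance, a cell has the same expectation in all $\Omega_\alpha$. Subtracting it leaves operators $A_x$, centered at sites $x$, whose expectations in the $\Omega_\alpha$ vanish.

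For $r\le R=L/4$ put $\Pi_r=\prod_{|j-x|\le r+4m}(1-Q_j)$. This projector is a sum of orthogonal projectors $\Pi_r^\alpha$, one for each crystal. If $A$ is even and supported within distance $r$ of $x$, then

$$
\Pi_rA\Pi_r=\sum_\alpha\langle\Omega_\alpha|A|\Omega_\alpha\rangle\,\Pi_r^\alpha, \tag{15}
$$

because $4m$ untouched letters determine $\alpha$.

For the same reason, the off-diagonal elements of $A_x$ between the $\Omega_\alpha$ are at most $C\eta\phi(R)$. Since $A_x$ commutes with $P_0$, we get $\|A_x\Omega_\alpha\|\le C\eta\phi(R)$. Applying (15) to the square of the local approximation of $A_x$ then gives

$$
\|A_x\Pi_r\|\le C\eta\,\phi(r).
$$

Resolve the identity into the projectors $\Theta_r=\Pi_{r-1}-\Pi_r$ for $0\le r\le R$, with $\Pi_{-1}=1$, and $\Theta_{R+1}=\Pi_R$. Then $\|\Theta_rA_x\Theta_{r'}\|\le C\eta\,\phi(\max(r,r')-1)$, where $\phi(-1)$ is a constant. Consequently

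$$
\pm A_x\le C\eta\sum_r\tilde\phi(r)\,\Theta_r,\qquad\tilde\phi(r)=\sum_{r'}\phi(\max(r,r')-1),
$$

and $\tilde\phi$ also decays faster than any power. For $r\le R$ we have $\Theta_r\le\sum_{|j-x|\le r+4m}Q_j$. Summing over $x$ and using (14),

$$
\pm\sum_xA_x\le C\eta\,(H_0-\mathcal E_0)+O(L^{-\infty}).
$$

For small $\eta$ and large $L$, the min-max principle now gives a splitting $O(L^{-\infty})$ and a gap of at least $3\gamma_0/4$ for $u\le u_*$. By continuity we may take $u_*=1$. This proves (i).

Part (ii) follows because conjugation by $U_1$ changes each $\sigma_j$ by at most $C\eta$, while $S(q_m)=S_m$ on the range of $P_0$.

For (iii), approximate $U_1^\dagger c_i^\dagger U_1$ and $U_1^\dagger c_jU_1$ within a radius $r$ equal to a quarter of their distance. For large $r$, the product of the approximations has no matrix elements between different $\Omega_\alpha$, and its expectation in each $\Omega_\alpha$ factorizes. Each factor is $O(\phi(r))$, because $U_1$ conserves the number of composites. ∎

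The full model thus has infinitely many gapped phases, distinguished by their degeneracy and their Bragg peak. On the clustered side, the allowed size of the perturbation can be made explicit. The following argument uses the boundary-energy idea of Refs. [7,8].

**Theorem 4.** Let $\mathcal N$ be the number of clusters. If $\Gamma>2|g|+3|\Delta|$, then for any $s$ the expectation $\langle\mathcal N\rangle$ in every ground state is bounded uniformly in $L$.

*Proof.* Let ${\rm Tr}_-$ denote the sum of the negative eigenvalues. It is concave and superadditive. Let $e_t(\delta)$ be its value per site for an infinite chain with tunneling $t$ and on-site energy $\delta$.

The Fermi level $\mu$ of the half-filled CL lies between $0$ and $\Delta$, and the CL energy per site is

$$
e_{\rm CL}=\tfrac12\big[e_p(\Delta-\mu)+e_s(-\mu)+\mu\big].
$$

For fixed $\sigma$, the energy without the $g$ term is at least ${\rm Tr}_-(h_\sigma-\mu)+\mu L/2$, where $h_\sigma$ now includes the detuning. Split $h_\sigma-\mu$ into strings of zeros and clusters, attaching the bonds $a$ and $b$ to the clusters.

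Cutting a bond cannot lower ${\rm Tr}_-$, by concavity and a change of sign. A string of $n$ zeros therefore contributes at least $ne_s(-\mu)$.

For a cluster with on-site energy $\delta$, the difference ${\rm Tr}_--ne_p(\delta)$ is at least $\Gamma$ at $\delta=0$. Its derivative in $\delta$ is the fermion number on the $n$ cluster sites minus the bulk value. By interlacing, that number differs by at most 2 from the number for a uniform open chain, which differs by at most 1 from the bulk value. The cluster thus contributes at least $ne_p(\Delta-\mu)+\Gamma-3|\Delta|$.

The $g$ term acts only on the $2\mathcal N$ bonds between unequal letters, with norm $|g|$ on each. Altogether,

$$
H\ge Le_{\rm CL}+(\Gamma-2|g|-3|\Delta|)\,\mathcal N .
$$

A single cluster, with both open chains filled up to $\mu$ and the particle number adjusted by $O(1)$, has energy $Le_{\rm CL}+O(1)$. The claim follows. ∎

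In particular, the average probability that $\sigma_j\ne\sigma_{j+r}$ is at most $2r\langle\mathcal N\rangle/L$, which vanishes as $L\to\infty$. For $s=g=\Delta=0$, Theorems 2 and 4 show that $p_c$ is the exact border of the clustered phase. At $a=b=1$ this gives Theorem 1(c).

## IV. Conclusions

We have shown that the mixed region found in Ref. [4] persists in the thermodynamic limit. For equal inter-band tunnelings and vanishing $s$-band processes, we have determined it completely. The clustered phase gives way at $p_0$ to a crystal of composite pairs. Kink crystals of periods $8,12,16,\dots$ follow in turn and accumulate at the density-wave threshold $p_\infty$. Each crystal extends to an open region of the full six-parameter model, where it has true long-range order and a gap instead of quasi-long-range order.

The neighborhoods in Theorem 3 are not explicit and depend on $m$. We therefore do not determine how many steps survive at the particular lattice parameters of Ref. [4], and gapless phases may open between the steps when $g\ne0$. For $a\ne b$ the lower edge of the mixed region also remains open. A direct numerical test would use rings whose length is divisible by 8, on which the first two crystals, with peaks at $q=1/2$ and $q=3/4$, are unfrustrated.
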